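\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\id}{id}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fn}{\mathfrak{n}}

\title{Canonical germs and moduli of Stokes torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Teyssier's theorem that, in any
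dimension, relative Stokes torsors are parametrized by an affine scheme of
finite type over $\CC$. We show by linear algebra that a Stokes torsor has a
canonical germ at every point. It therefore has a canonical cocycle, and the
moduli functor is a retract of the affine scheme of cocycles.
\end{abstract}

\maketitle

Euler's differential equation
\[
z^2\frac{df}{dz}+f=z
\]
has the divergent solution $\hat f=\sum_{j\geq 0}(-1)^j j!\,z^{j+1}$. Near any
direction $\theta$ at the origin, some holomorphic solution is asymptotic to
$\hat f$. When $\cos\theta<0$ it is not unique, since a multiple of $e^{1/z}$
can be added to it. These local solutions form a torsor on the circle of
directions, and the \emph{Stokes phenomenon} is the fact that this torsor has no
global section. However, it has exactly one section over the half-open arc
$[\theta,\theta+\pi[$. Thus \emph{the torsor is not trivial, but each of its
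stalks has a preferred element}. The point of this paper is that the same holds
for all Stokes torsors, over any ring of parameters, and that this is enough to
construct their moduli.

Let $D$ be the divisor $z_1\cdots z_m=0$ in $\CC^n$. Fix a germ at $0$ of good
meromorphic connection
\[
\cN=\bigoplus_{a\in\cI}\mathcal{E}^a\otimes\mathcal{R}_a .
\]
Here $\cI$ is a good set of irregular values \cite{MocWild},
$\mathcal{E}^a=(\mathcal{O}_{\CC^n,0}(\ast D),d-da)$, and the $\mathcal{R}_a$
are regular connections with poles along $D$. The circle of directions becomes
the torus $\TT=(\mathbb{R}/2\pi\mathbb{Z})^m$ of arguments of $z_1,\dots,z_m$.
It carries a sheaf of unipotent algebraic groups $\St_{\cN}$, the \emph{Stokes
sheaf}, whose definition is recalled in \ref{sheaf}. By the work of Malgrange
\cite{Mal} and Sibuya \cite{Sib} in one variable, and of Mochizuki
\cite{MocStokes,MocWild} in general, a good connection equipped with a formal
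isomorphism with $\cN$ is determined by a torsor under $\St_{\cN}(\CC)$.
Families of such torsors are described by the functor
\[
H^1(\TT,\St_{\cN}):R\longmapsto H^1(\TT,\St_{\cN}(R))
\]
on commutative $\CC$-algebras. In one variable, Babbitt and Varadarajan
\cite{BV} showed, along lines suggested by Deligne, that this functor is an
affine space. We give a new proof of the following theorem of Teyssier
\cite[Theorem 1]{TeySke}.

\begin{theorem}\label{main}
There is an affine $\CC$-scheme of finite type which represents
$H^1(\TT,\St_{\cN})$.
\end{theorem}

The proof in \cite{TeySke} starts from the theorem of Babbitt and Varadarajan.
It shows that Stokes torsors have no automorphisms, by means of the
Malgrange--Sibuya theorem, and that they form an \'etale sheaf, by means of an
analogue of Deligne's skeleton conjecture. Artin's theorem on quotients then
gives an algebraic space, which is embedded in an affine scheme using the
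valuative criterion of properness.

Several related constructions have appeared since. In \cite{TeySing}, Teyssier
treats the subsheaf of $\St_{\cN}$ of sections asymptotic to the identity along
the whole of $D$, by induction on the number of components of $D$. That argument
uses \cite{BV}, the absence of automorphisms proved in \cite{TeySke}, and
Mochizuki's extension and splitting theorems. Porta and Teyssier \cite{PT}
construct a derived stack of Stokes data in a global setting, through exodromy
and the To\"en--Vaqui\'e moduli of objects, and Lampetti \cite{Lam} obtains good
moduli spaces in that framework. Corr\^ea \cite{Cor} gives a \v{C}ech
presentation of the groupoid of Stokes torsors.

Our proof uses none of these results, not even the case of one variable. It
rests on the following general form of the observation on Euler's equation.

\begin{theorem}\label{germ}
Let $x\in\TT$. One can attach to every commutative $\CC$-algebra $R$ and every
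$\St_{\cN}(R)$-torsor $\cT$ a germ $\sigma_x(\cT)\in\cT_x$, compatibly with
isomorphisms of torsors and with arbitrary base change in $R$.
\end{theorem}

Theorem \ref{main} follows quickly. Cover $\TT$ by finitely many small balls.
The canonical germ at the centre of each ball extends to that ball, so every
torsor has a canonical cocycle. Hence \emph{$H^1(\TT,\St_{\cN})$ is a retract of
the affine scheme of cocycles}, and a retract of an affine scheme is a closed
subscheme of it. There is no quotient to construct and no descent to check. The
germ $\sigma_x(\cT)$ is read off from a single half-line starting at $x$, and no
compatibility between different half-lines is required. This is why skeletons
do not appear.

\subsection*{Sources of the ideas}
In one variable and for $R=\CC$, preferred germs are classical: they are the
lateral sums of the theory of multisummation. They underlie Loday-Richaud's
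preferred cocycles \cite{LR} and the canonical splittings studied by Boalch
\cite{Boa}. Our construction follows the pattern of nested intervals used by
Malgrange and Ramis \cite{MR}, and the filtration by levels is the one used in
\cite{BV,LR}. Lemma \ref{onelevel} is a form of the classical splitting of a
Stokes structure of one level over a half-period; see
\cite[Proposition 3.16]{MocStokes} and \cite{PT} for versions in several
variables. The factorization in its proof is of the Birkhoff--Atkinson type
\cite{Atk}. Lemma \ref{extend} is a variant of \cite[1.9.1]{TeySke}. The scheme
of cocycles appears in \cite[4.1]{TeySke}, and germs of the universal torsors on
curves serve in \cite[2.6]{TeySke} to put coordinates on skeletons. What is new,
to our knowledge, is the use of functorial germs to split the map from cocycles
to torsors in any dimension. All the statements we need are proved below.

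\section{Generalities on the Stokes sheaf}

\subsection{Orders and levels}
We represent the elements of the finite set
$\cI\subset\mathcal{O}_{\CC^n,0}(\ast D)/\mathcal{O}_{\CC^n,0}$ by meromorphic
functions. The only consequence of goodness that we use is that for $a\neq b$ in
$\cI$,
\[
a-b=\eta_{ab}\,z^{-\alpha_{ab}},
\]
where $\alpha_{ab}\in\mathbb{N}^m\setminus\{0\}$ and $\eta_{ab}$ is holomorphic
with $\eta_{ab}(0)\neq0$. The \emph{level} of $(a,b)$ is the sum $k_{ab}\geq1$
of the entries of $\alpha_{ab}$. For $x\in\TT$, put
\begin{equation}\label{F}
F_{ab}(x)=\Real\bigl(\eta_{ab}(0)\,e^{-i\langle\alpha_{ab},x\rangle}\bigr).
\end{equation}
We write $a<_xb$ if $a\neq b$ and $F_{ab}(x)<0$. This is an open condition on
$x$.

\begin{lemma}\label{levels}
If $a<_xb$ and $b<_xc$, then $a<_xc$ and $k_{ac}=\max(k_{ab},k_{bc})$. In
particular, $<_x$ is a strict partial order on $\cI$.
\end{lemma}

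\begin{proof}
Evaluate all functions at $(\rho e^{ix_1},\dots,\rho e^{ix_m},0,\dots,0)$ and
let $\rho\to0^+$. For any $a'\neq b'$ in $\cI$, the function
$\rho^{k_{a'b'}}(a'-b')$ has a finite non-zero limit, with real part
$F_{a'b'}(x)$. Put $k=\max(k_{ab},k_{bc})$. Then
$\rho^k(a-c)=\rho^k(a-b)+\rho^k(b-c)$ has a finite limit with negative real
part. This forces $a\neq c$, $k_{ac}=k$ and $F_{ac}(x)<0$.
\end{proof}

\subsection{The Stokes sheaf and its torsors}\label{sheaf}
Let $j$ be the inclusion of $\CC^n\setminus D$ in the real blow-up of $\CC^n$
along the components of $D$, whose fibre over $0$ is $\TT$. The flat
endomorphisms of $\cN$ form a local system of finite-dimensional $\CC$-algebras
\[
\cL=(j_\ast\mathcal{H}^0\DR\End\cN)_{|\TT}=\bigoplus_{a,b\in\cI}\cL_{ab},
\]
where the block $\cL_{ab}$ consists of the maps from the summand of index $b$ to
the summand of index $a$. Blocks multiply as in a matrix algebra.

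Let $R$ be a commutative $\CC$-algebra, and let $\fn$ be the subsheaf of
$R\otimes_\CC\cL$ with stalks
\[
\fn_x=\bigoplus_{a<_xb}R\otimes_\CC\cL_{ab,x}.
\]
By Lemma \ref{levels}, $\fn$ is stable under products and nilpotent. Hence
\[
\St_{\cN}(R)=1+\fn
\]
is a sheaf of groups. This is the Stokes sheaf of \cite[1.4]{TeySke}.

Groups act on the left, and $H^1(\TT,\St_{\cN}(R))$ is the set of isomorphism
classes of $\St_{\cN}(R)$-torsors. Let $\varphi:R\to S$ be a morphism of
$\CC$-algebras, and let $\cT$ and $\cT'$ be torsors under $\St_{\cN}(R)$ and
$\St_{\cN}(S)$. A \emph{$\varphi$-morphism} is a map of sheaves $h:\cT\to\cT'$
such that $h(gs)=\varphi(g)h(s)$. An isomorphism of torsors is an
$\id$-morphism, and the canonical map from $\cT$ to its base change $\cT(S)$ is
a $\varphi$-morphism. We shall prove the compatibilities of Theorem \ref{germ}
in the form
\begin{equation}\label{natural}
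h(\sigma_x(\cT))=\sigma_x(\cT')\quad\text{for every $\varphi$-morphism }
h:\cT\to\cT'.
\end{equation}

\subsection{Adapted balls}
Give $\TT$ its flat metric. An open ball $U$ with centre $x$ and radius less
than $\pi/2$ is \emph{adapted} if, for every $y\in U\setminus\{x\}$, the order
$<_w$ is the same for all $w$ in the radial segment $]x,y]$.

Every small enough ball centred at $x$ is adapted. Indeed, if $F_{ab}(x)\neq0$,
the sign of $F_{ab}$ is constant near $x$. If $F_{ab}(x)=0$, then
$F_{ab}(x+\xi)$ is a real multiple of $\sin\langle\alpha_{ab},\xi\rangle$, and
for small $\xi$ this sine has the sign of the linear form
$\langle\alpha_{ab},\xi\rangle$.

\begin{lemma}\label{extend}
Let $U$ be an adapted ball with centre $x$ and let $\cT$ be a
$\St_{\cN}(R)$-torsor. Every germ $s\in\cT_x$ extends uniquely to a section of
$\cT$ over $U$.
\end{lemma}

\begin{proof}
On $U$, the sheaf $\St_{\cN}(R)$ is a subsheaf of the constant sheaf of groups
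with value $G=(R\otimes_\CC\cL_x)^\times$. So $\cT_{|U}$ embeds in the induced
$G$-torsor, which is trivial because it is a covering space of a ball. We may
thus regard $\cT_{|U}$ as a subsheaf of the constant sheaf $G$. This gives
uniqueness. Moreover, each stalk $\cT_w\subset G$ is a coset of the subgroup
$\St_{\cN}(R)_w$, and an element of $\cT_w$ belongs to $\cT_{w'}$ for all $w'$
near $w$.

Let $y\in U\setminus\{x\}$. Along $]x,y]$ the subgroup $\St_{\cN}(R)_w$ does not
change, and two of its cosets which meet are equal. Hence $w\mapsto\cT_w$ is
locally constant on $]x,y]$, and so constant. Since $s\in\cT_w$ for $w$ near
$x$, we get $s\in\cT_y$. Thus the constant section $s$ is a section of $\cT$
over $U$.
\end{proof}

\section{Canonical germs of Stokes torsors}

\subsection{Restriction to a half-line}
Fix $x\in\TT$ and $R$. Put $I_0=[0,+\infty[$ and $I_k=[0,\pi/k[$ for $k\geq1$.
Throughout this section, sheaves on $\TT$ are pulled back, with no change of
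notation, along
\[
\gamma:I_0\longrightarrow\TT,\qquad \gamma(t)=x+(t,\dots,t),
\]
and we write $<_t$ for $<_{\gamma(t)}$. The local systems $\cL_{ab}$ become
constant. A section over an interval means a continuous section of the \'etale
space. In particular, sections over two intervals which share an endpoint glue
as soon as they agree at that point.

Write $\fn=\bigoplus_{k\geq1}\fn_k$, where $\fn_k$ is the sum of the blocks of
$\fn$ of level $k$. Lemma \ref{levels} gives
$\fn_k\fn_l\subset\fn_{\max(k,l)}$. Hence the sheaves
\[
\cG_k=1+\bigoplus_{l\geq k}\fn_l
\]
are normal subgroups of $\cG_1=\St_{\cN}(R)$, and
$\cG_k/\cG_{k+1}\simeq1+\fn_k$.

\subsection{The case of one level}

\begin{lemma}\label{onelevel}
Let $k\geq1$ and let $\cP$ be a $(1+\fn_k)$-torsor on $[0,\pi/k]$. Then $\cP$
has exactly one section over $I_k$.
\end{lemma}

\begin{proof}
Let $(a,b)$ have level $k$. By \eqref{F}, $F_{ab}(\gamma(t))$ is of the form
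$r\cos(kt-\theta)$ with $r>0$. It has exactly one zero $d$ in $I_k$, and this
zero is simple. So the set $\{t\in I_k: a<_tb\}$ is either $[0,d[$ or
$]d,\pi/k[$. We call $(a,b)$ a \emph{left} pair in the first case and a
\emph{right} pair in the second.

\emph{Uniqueness.} Each block of a section of $\fn_k$ over $I_k$ is constant and
vanishes at the corresponding point $d$. So $1$ is the only section of $1+\fn_k$
over $I_k$.

\emph{Existence.} By compactness, there are $0=t_0<\dots<t_N=\pi/k$ such that
$\cP$ has a section over each $[t_i,t_{i+1}]$. Let $t=t_i$ with $0<i<N$, let $s$
be a section over $[0,t]$ and let $s'$ be a section over $[t,t_{i+1}]\cap I_k$.
By induction on $i$, it is enough to modify $s$ and $s'$ so that they agree at
$t$.

Split the stalk of $\fn_k$ at $t$ as $N^-\oplus N^+$, where $N^-$ is the sum of
its left blocks and $N^+$ the sum of its right blocks. An element of $N^-$
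extends to a section of $\fn_k$ over $[0,t]$, and an element of $N^+$ extends to
a section of $\fn_k$ over $[t,\pi/k[$. Let $p$ be the projection onto $N^+$.
Write $s'_t=(1+f)s_t$, and consider the $R$-linear map
\[
\lambda:N^+\longrightarrow N^+,\qquad \lambda(v)=p(vf).
\]
The block $(a,b)$ of $\lambda^l(v)$ vanishes unless there is a chain
$a<_tc_1<_t\dots<_tc_l<_tb$ in $\cI$. So $\lambda$ is nilpotent, and there is
$v\in N^+$ with $v+\lambda(v)=-p(f)$. This equation says that $u=v+f+vf$ lies in
$N^-$. Extend $u$ to the left and $v$ to the right. Since $(1+v)(1+f)=1+u$, the
sections $(1+u)s$ and $(1+v)s'$ agree at $t$.
\end{proof}

\subsection{Proof of Theorem \ref{germ}}
Let $\cT$ be a $\St_{\cN}(R)$-torsor, pulled back to $I_0$. Fix an integer
$K\geq1$ which bounds the levels of $\cI$. The quotient sheaves
$\cQ_k=\cG_{k+1}\backslash\cT$ form a tower
\[
\cT=\cQ_K\longrightarrow\cQ_{K-1}\longrightarrow\cdots\longrightarrow
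\cQ_0=\ast .
\]
We claim that there is exactly one sequence
\begin{equation}\label{sequence}
s_k\in\Gamma(I_k,\cQ_k),\quad 0\leq k\leq K,\quad
\text{such that $s_k$ lifts $(s_{k-1})_{|I_k}$ for $k\geq1$.}
\end{equation}
There is only one choice for $s_0$. Suppose that $s_{k-1}$ is given. Locally,
$\cQ_k\to\cQ_{k-1}$ is isomorphic to the projection
$\cG_1/\cG_{k+1}\to\cG_1/\cG_k$. Hence the local lifts of $s_{k-1}$ to $\cQ_k$
form a torsor under $\cG_k/\cG_{k+1}\simeq1+\fn_k$ on $I_{k-1}$. As $I_{k-1}$
contains $[0,\pi/k]$, Lemma \ref{onelevel} gives exactly one lift over $I_k$.
This proves the claim.

We define $\sigma_x(\cT)$ as the germ of $s_K$ at $0$. Since $\gamma(0)=x$, it
is an element of $\cT_x$. A morphism $\varphi:R\to S$ acts block by block, so it
respects the subgroups $\cG_k$. A $\varphi$-morphism $h:\cT\to\cT'$ therefore
induces a map between the two towers. It sends the sequence \eqref{sequence} of
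$\cT$ to a sequence with the same lifting property, which by uniqueness is the
sequence of $\cT'$. This gives \eqref{natural}.\qed

\begin{remark}
An automorphism of $\cT$ fixes $\sigma_x(\cT)$, hence the whole stalk $\cT_x$,
for every $x$. So it is the identity, and we recover \cite[1.8.1]{TeySke}. Note
also that $x\mapsto\sigma_x(\cT)$ cannot be continuous unless $\cT$ is trivial.
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{The scheme of cocycles}
Since $\TT$ is compact, it has a finite cover by adapted balls $U_i$, with
centres $x_i$. We fix this cover, which does not depend on $R$. Let $Z(R)$ be
the set of families $g_{ij}\in\Gamma(U_i\cap U_j,\St_{\cN}(R))$ such that
\begin{equation}\label{cocycle}
g_{ij}\,g_{jl}=g_{il}\quad\text{on }U_i\cap U_j\cap U_l .
\end{equation}
The radii are less than $\pi/2$, so a non-empty $U_i\cap U_j$ is homeomorphic to
an intersection of two Euclidean balls. It is thus connected, and $\cL$ is
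constant on it. Hence, functorially in $R$,
\[
\Gamma(U_i\cap U_j,\St_{\cN}(R))=1+R\otimes_\CC V_{ij},
\]
where $V_{ij}$ is the sum of the finite-dimensional spaces
$\Gamma(U_i\cap U_j,\cL_{ab})$ over the pairs such that $a<_wb$ for all
$w\in U_i\cap U_j$. In linear coordinates on the $V_{ij}$, the conditions
\eqref{cocycle} are polynomial equations of degree at most $2$ with complex
coefficients. So the functor $Z$ is represented by $\Spec A$, for a
$\CC$-algebra $A$ of finite type. Gluing trivial torsors along a cocycle defines
a morphism of functors
\[
q:Z\longrightarrow H^1(\TT,\St_{\cN}).
\]

\subsection{The moduli as a retract}
Let $\cT$ be a $\St_{\cN}(R)$-torsor. By Lemma \ref{extend}, the germ
$\sigma_{x_i}(\cT)$ extends to a unique section $\tau_i\in\Gamma(U_i,\cT)$. The
relations $\tau_i=g_{ij}\tau_j$ define a cocycle $c(\cT)=(g_{ij})\in Z(R)$,
which represents $\cT$.

Let $h:\cT\to\cT'$ be a $\varphi$-morphism. By \eqref{natural} and the
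uniqueness in Lemma \ref{extend}, the $h(\tau_i)$ are the sections attached to
$\cT'$. Since $h(\tau_i)=\varphi(g_{ij})h(\tau_j)$, we get
$c(\cT')=\varphi(c(\cT))$. Thus $c(\cT)$ depends only on the isomorphism class
of $\cT$ and commutes with base change. We have obtained a morphism of functors
\[
c:H^1(\TT,\St_{\cN})\longrightarrow Z\qquad\text{with}\qquad q\circ c=\id .
\]
So $c$ identifies $H^1(\TT,\St_{\cN}(R))$ with the set of fixed points of
$c\circ q$ in $Z(R)$. By Yoneda's lemma, $c\circ q:Z\to Z$ comes from an
endomorphism $e$ of the $\CC$-algebra $A$. A point $\psi:A\to R$ of $Z$ is fixed
if and only if $\psi\circ e=\psi$. Therefore $H^1(\TT,\St_{\cN})$ is represented
by
\[
\Spec\Bigl(A\big/\bigl(e(f)-f\;:\;f\in A\bigr)\Bigr),
\]
which is affine and of finite type over $\CC$.\qed

\begin{thebibliography}{Moc11b}

\bibitem[Atk63]{Atk}
F.~V. Atkinson, \emph{Some aspects of Baxter's functional equation},
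J. Math. Anal. Appl. \textbf{7} (1963), 1--30.

\bibitem[BV89]{BV}
D.~G. Babbitt and V.~S. Varadarajan, \emph{Local moduli for meromorphic
differential equations}, Ast\'erisque \textbf{169--170} (1989).

\bibitem[Boa19]{Boa}
P.~Boalch, \emph{Topology of the Stokes phenomenon}, arXiv:1903.12612.

\bibitem[Cor26]{Cor}
M.~Corr\^ea, \emph{A \v{C}ech--Stokes pushout groupoid: a log/Kummer Betti
presenter for Stokes torsors}, arXiv:2602.21304.

\bibitem[Lam25]{Lam}
E.~Lampetti, \emph{Good moduli space for constructible sheaves and Stokes
functors}, arXiv:2510.23850.

\bibitem[LR94]{LR}
M.~Loday-Richaud, \emph{Stokes phenomenon, multisummability and differential
Galois groups}, Ann. Inst. Fourier \textbf{44} (1994), 849--906.

\bibitem[Mal79]{Mal}
B.~Malgrange, \emph{Remarques sur les \'equations diff\'erentielles \`a points
singuliers irr\'eguliers}, in Lecture Notes in Math. \textbf{712}, Springer,
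1979.

\bibitem[MR92]{MR}
B.~Malgrange and J.-P. Ramis, \emph{Fonctions multisommables},
Ann. Inst. Fourier \textbf{42} (1992), 353--368.

\bibitem[Moc11a]{MocStokes}
T.~Mochizuki, \emph{The Stokes structure of a good meromorphic flat bundle},
J. Inst. Math. Jussieu \textbf{10} (2011), 675--712.

\bibitem[Moc11b]{MocWild}
T.~Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules},
Ast\'erisque \textbf{340} (2011).

\bibitem[PT25]{PT}
M.~Porta and J.-B. Teyssier, \emph{The derived moduli of Stokes data},
arXiv:2504.05360.

\bibitem[Sib77]{Sib}
Y.~Sibuya, \emph{Stokes phenomena}, Bull. Amer. Math. Soc. \textbf{83} (1977),
1075--1077.

\bibitem[Tey19]{TeySke}
J.-B. Teyssier, \emph{Skeletons and moduli of Stokes torsors},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019). References are to the
preprint arXiv:1609.01559.

\bibitem[Tey23]{TeySing}
J.-B. Teyssier, \emph{Moduli of Stokes torsors and singularities of differential
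equations}, J. Eur. Math. Soc. \textbf{25} (2023), 369--411. Our description
follows the preprint arXiv:1802.00289.

\end{thebibliography}

\end{document}
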